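# A short proof of well-posedness and exponential ergodicity for singular degenerate SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Ren, Grothaus and Wang on stochastic Hamiltonian systems with singular drift. The original proof uses a kinetic heat kernel and the kinetic De Giorgi–Nash–Moser Harnack inequality. We replace both by one Euler step, a geometric series and a control argument. No result on degenerate equations is quoted.

## 1. The theorem

Write $z=(x,y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$ and $S=(X,Y)$. For an $m$-dimensional Brownian motion $W$, consider
$$dX_t=F_t(S_t)\,dt,\qquad dY_t=\big(G_t(S_t)+b_t(Y_t)\big)dt+\sigma_t(Y_t)\,dW_t. \tag{1}$$
The coefficients are measurable, and $\sigma_t$ is continuous in $y$. Put
$$\mathcal K=\Big\{(p,q)\in(2,\infty)^2:\frac{d_2}p+\frac2q<1\Big\},\qquad \|g\|_{\tilde L^p_q}=\sup_y\Big(\int_0^T\|g_t\|_{L^p(B_1(y))}^q\,dt\Big)^{1/q}.$$
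The space $\tilde L^p$ is the time-independent version.

In the Lyapunov conditions, $\varepsilon\in(0,1)$, and $V\ge1$ is a $C^2$ function tending to infinity at infinity. Set $J=|\nabla_yV|+\|\nabla_y^2V\|$ and
$$D(z)=\sup_{|y'-y|\le\varepsilon}J(x,y'),$$
$$\Lambda_t(z)=\langle (F_t,G_t),\nabla V\rangle(z)+\varepsilon\sup_{|y'-y|\le\varepsilon}\big\{|F_t(z)|\,\|\nabla_x\nabla_yV(x,y')\|+|G_t(z)|\,J(x,y')\big\}.$$

The hypotheses on a finite interval $[0,T]$ are:

- **(A1)** $F_t,G_t$ are locally bounded and locally Lipschitz, uniformly in $t$.
- **(A2)** $\sigma$ and $(\sigma\sigma^*)^{-1}$ are bounded, and $\sigma_t$ is uniformly continuous, uniformly in $t$. Also $|b|\le f_0$ and $\|\nabla\sigma\|\le f_1+\dots+f_l$, where $f_i\in\tilde L^{p_i}_{q_i}$ and $(p_i,q_i)\in\mathcal K$.
- **(A3)** $D\le CV$ and $\Lambda_t\le\eta_tV$, where $0\le\eta\in L^1[0,T]$.

For time-independent coefficients, let $P_t$ be the transition kernel. Call $P_t$ *regular* if the measures $P_t(z,\cdot)$ are mutually equivalent. Call a set $B$ *small at time $t$* if $P_t(z,\cdot)\ge\nu$ for all $z\in B$ and some nonzero measure $\nu$. The hypotheses are:

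- **(B1)** $F,G$ are locally Lipschitz.
- **(B2)** $\sigma$ and $(\sigma\sigma^*)^{-1}$ are bounded, and $|b|+\|\nabla\sigma\|\in\tilde L^p$ for some $p>2\vee d_2$.
- **(B3)** $\Lambda\le K-\Phi(V)$, and $D=o(V\wedge\Phi(V))$ at infinity. Here $K$ is a constant and $\Phi:[1,\infty)\to(0,\infty)$ increases to infinity.
- **(B4)** Every compact set is small at some time.
- **(H)** $d_1=d_2$, and $\nabla_yF$ is locally Hölder and has a bounded inverse.

For a signed measure $\rho$, write $\|\rho\|_V=|\rho|(V)$ and $\|\rho\|=|\rho|(1)$.

**Theorem.**

**I.** Under (A1) and (A2), equation (1) has a unique strong solution up to explosion, for every initial value. If (A3) also holds, there is no explosion and
$$\mathbb E\Big[\sup_{t\le T}V(S_t)\,\Big|\,\mathcal F_0\Big]\le cV(S_0).$$

**II.** Assume (B1)–(B3).

(a) There is an invariant probability measure $\mu$, and every such measure satisfies $\mu(\Phi(V))<\infty$.

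(b) If some $P_{t_0}$ is regular, then (B4) holds. Under (B4), $\|P_t(z,\cdot)-\mu\|\to0$ for every $z$, so $\mu$ is unique.

(c) Assume (B4) and $\Phi(r)\ge c_0r$ with $c_0>0$. There are $c,\lambda>0$ such that, for probability measures with $\mu_i(V)<\infty$,
$$\|\mu_1P_t-\mu_2P_t\|_V\le ce^{-\lambda t}\|\mu_1-\mu_2\|_V,\qquad t\ge0.$$

(d) Assume (B4) and that $\Phi$ is convex. Extend $\Phi$ positively to $(0,1)$ so that $H(r)=\int_0^rds/\Phi(s)$ is finite, and put $H^{-1}=0$ on $(-\infty,0]$. There are $k>1$ and $\lambda>0$ such that
$$\|P_t(z,\cdot)-\mu\|_V\le k\big\{1+H^{-1}\big(H(V(z))-t/k\big)\big\}e^{-\lambda t}.$$
If $H(\infty)<\infty$, there are $c,t_*$ such that, for all probability measures $\mu_1,\mu_2$,
$$\|\mu_1P_t-\mu_2P_t\|_V\le ce^{-\lambda t}\|\mu_1-\mu_2\|,\qquad t\ge t_*.$$

**III.** Assume (B1), (B2), (H) and non-explosion, which follows for example from (B3). For every $t>0$, $P_t$ is regular, every compact set is small at time $t$, and $z\mapsto P_t(z,\cdot)$ is locally Hölder in total variation.

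Parts I, II and III contain Theorems 2.1, 3.1 and 3.2 of [1]. The last inequality in (d) is printed there with $\mu_2$ in place of $\mu_2P_t$. Taking $\mu_1=\mu_2$ shows that this is a misprint.

### Previous work

The nondegenerate theory rests on Zvonkin's transformation [4]. See [5, 6, 2] for well-posedness and [7, 8] for ergodicity. For $F(x,y)=y$ and additive noise, see Wu [9] and, with singular $b$, Song and Xie [10].

The only proof of the full theorem known to me is [1]. For Part III it changes variables twice, obtains a density from the theory of kinetic fundamental solutions, and applies the Harnack inequality of [11] to the Fokker–Planck equation. Other available tools are two-sided heat kernel bounds [12, 13] and a nondivergence Harnack inequality [14]. Each is itself a substantial hypoelliptic theorem.

### What is new

The main new step is Proposition 3, which derives the strong Feller property from a recursion $\omega(r)\le\omega(r/2)+Cr^\beta$. Its input is a one-step Gaussian approximation. Fournier–Printems [15] and Romito [16] used such approximations to construct densities; here we iterate over dyadic scales.

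Parts I and II keep Zvonkin's corrector, but their proofs are shorter. We never introduce a transformed equation or semigroup. The stochastic Gronwall lemma, the elliptic solvability theorem and Doob's ergodic theorem, all used in [1], are not needed.

The result is also slightly stronger. Condition (H) drops the global bound on $\nabla_yF$ and the assumption on $\nabla_y^2F$ from condition $(B_4')$ of [1]. Part II(a) has $\Phi(V)$ in place of $\Phi(\varepsilon_0V)$. We bypass, and do not reprove, the intermediate density bound in [1]. We do not discuss its McKean–Vlasov applications.

## 2. Standard tools

Besides textbook results, we use three facts from the nondegenerate theory on $\mathbb R^{d_2}$. The proof in [1] uses the same three. Assume (A2), and let $L_t=\frac12\operatorname{tr}(\sigma_t\sigma_t^*\nabla^2)+b_t\cdot\nabla$.

**(T1)** ([2, Theorem 3.1] and Sobolev embedding.) For every $\delta>0$ there are $\lambda>0$ and a continuous $u:[0,T]\times\mathbb R^{d_2}\to\mathbb R^{d_2}$, of class $C^1$ in $y$, such that
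$$(\partial_t+L_t)u+b=\lambda u,\quad u_T=0,\quad \|u\|_\infty+\|\nabla u\|_\infty\le\delta,\quad \partial_tu,\nabla^2u\in\tilde L^{p_0}_{q_0}.$$

**(T2)** (Krylov's and Khasminskii's estimates, [2, Lemma 4.1].) Let $dY=b_t(Y)dt+\sigma_t(Y)dW$, $(p,q)\in\mathcal K$ and $g\in\tilde L^p_q$. Then
$$\mathbb E\Big[\int_s^Tg_t(Y_t)^2dt\,\Big|\,\mathcal F_s\Big]\le C\|g\|_{\tilde L^p_q}^2,\qquad \mathbb E\exp\int_0^Tg_t(Y_t)^2dt<\infty,$$
with $C$ independent of $s$, $g$ and $Y_0$. Itô's formula holds along $Y$ for functions with the regularity in (T1).

**(T3)** ([2, Lemma 2.1].) The local Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $\tilde L^p_q$. For bounded, continuous, weakly differentiable $h$,
$$|h(y)-h(y')|\le C|y-y'|\big(\|h\|_\infty+\mathcal M|\nabla h|(y)+\mathcal M|\nabla h|(y')\big).$$

In [2], $\sigma$ is square and $l=1$. This is immaterial, because (T1) and (T2) involve only $\sigma\sigma^*$ and do not use $\nabla\sigma$; compare [3, Theorem 3.1].

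## 3. Proof of Part I

By conditioning on $\mathcal F_0$, we may take deterministic initial values. The system *truncated at radius $N$* is obtained by composing $F,G$ with the nearest-point projection onto $\{|z|\le N\}$. This makes $F,G$ bounded and Lipschitz. We treat this system first.

**Weak existence.** The equation $dY=\sigma_t(Y)dW$ has a weak solution, since $\sigma$ is bounded and continuous in $y$. Define $X$ by $\dot X=F_t(X,Y)$. By (T2) with zero drift, Novikov's condition holds, and Girsanov's theorem adds the drift $G+b$.

**Two consequences of (T2).** Given any truncated solution, Girsanov's theorem removes $G$ under a measure $\mathbb Q\sim\mathbb P$ with $\|d\mathbb P/d\mathbb Q\|_{L^2(\mathbb Q)}\le C$. Applying the conditional estimate in (T2) twice gives $\mathbb E_{\mathbb Q}(\int_0^Tg_t(Y_t)^2dt)^2\le C\|g\|_{\tilde L^p_q}^4$. By Cauchy–Schwarz,
$$\mathbb E\int_0^Tg_t(Y_t)^2dt\le C\|g\|^2_{\tilde L^p_q}. \tag{2}$$
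Take $u$ from (T1) with $\delta\le\frac12$. Then $\Theta_t(y)=y+u_t(y)$ is bi-Lipschitz. Itô's formula is unaffected by an equivalent change of measure, so
$$d\Theta_t(Y_t)=(\nabla\Theta\,G+v)\,dt+\nabla\Theta\,\sigma\,dW,\qquad v:=(\partial_t+L_t)u+b. \tag{3}$$
Here $v=\lambda u$ is bounded and Lipschitz in $y$.

**Uniqueness** (compare [6]). Let $S,S'$ be truncated solutions from $z,z'$ with the same noise. The quantity
$$\xi=|X-X'|^2+|\Theta(Y)-\Theta(Y')|^2$$
is comparable to $|S-S'|^2$. Put $g=1+\mathcal M|\nabla^2u|+\sum_{i\ge1}\mathcal Mf_i$. By (T3), the values at $S$ and $S'$ of $F$, and of each coefficient in (3), differ by at most $C\sqrt\xi\,(g(Y)+g(Y'))$. Itô's formula therefore shows that $e^{-A}\xi$ is a nonnegative local supermartingale, where
$$A_t=C\int_0^t\big(g_s(Y_s)^2+g_s(Y_s')^2\big)ds.$$
By (2), $\mathbb EA_T\le C$. The maximal inequality gives, for all $h,n>0$,
$$\mathbb P\Big(\sup_{t\le T}\xi_t>h\Big)\le\mathbb P(A_T>n)+\frac{e^n\xi_0}h\le\frac Cn+\frac{Ce^n|z-z'|^2}{h}. \tag{4}$$

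Taking $z=z'$ gives pathwise uniqueness, and the Yamada–Watanabe theorem gives a strong solution. A solution of (1) stopped on leaving a ball can be continued as a truncated solution. Hence the truncated solutions patch together into the unique solution of (1) up to explosion.

In the time-independent, non-explosive case, uniqueness gives the Markov property. Moreover, (4) with large $N$ shows that the solution $S^z_t$ from $z$ is continuous in probability in $z$. Thus $P_t$ is Feller.

**The Lyapunov estimate.** By (A3), $|\nabla_y\log V|\le C$. Choose $\delta\le\varepsilon\wedge\frac12$ so small that
$$U_t(z):=V(x,\Theta_t(y))\quad\text{satisfies}\quad V/2\le U_t\le2V.$$
We claim that, before explosion,
$$dU_t(S_t)=a_t\,dt+U_t(S_t)\langle\theta_t,dW_t\rangle,\qquad a_t\le(\Lambda_t+CD)(S_t),\quad|\theta_t|\le C. \tag{5}$$
Apply Itô's formula using (3). The drift terms containing $F,G$ are
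$$\langle(F,G)(z),\nabla V(x,y+u)\rangle+\langle\nabla u\,G(z),\nabla_yV(x,y+u)\rangle.$$
Their sum is at most $\Lambda_t(z)$, by the mean value theorem and $\|u\|_\infty+\|\nabla u\|_\infty\le\varepsilon$. The other drift terms and the noise coefficient are bounded by $CD$, with $C$ independent of the truncation. Since $D\le CU$, this proves (5).

By (A3), $a_t\le C(1+\eta_t)U_t(S_t)$. Let $\mathcal E$ be the stochastic exponential of $\int\langle\theta,dW\rangle$, with $\theta=0$ after explosion. Taking logarithms in (5) gives the pathwise bound
$$V(S_t)\le CV(S_0)\,\mathcal E_t.$$
This excludes explosion. Doob's inequality bounds $\sup_{t\le T}\mathcal E_t$ in $L^2$, which proves Part I. ∎

## 4. Proof of Part II

Conditions (B1)–(B3) imply (A1)–(A3) for every $T$, by Morrey's inequality and a large choice of $q$.

**A stationary corrector.** Take $u$ from (T1) with $T=1$, and put $\bar u=\int_0^1u_t\,dt$. Then $\|\bar u\|_\infty+\|\nabla\bar u\|_\infty\le\delta$, $\nabla^2\bar u\in\tilde L^p$, and
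$$L\bar u+b=\lambda\bar u+u_0$$
is bounded. The proof of (5) used only the boundedness of $v$. We may therefore replace $u$ by $\bar u$ in (3) and (5), so that $\Theta$ and $U$ are independent of time.

By (B3), $a_t\le K_1-\frac12\Phi(V(S_t))$ for some $K_1>0$. The $L^2$ bound above makes the stochastic integral in (5) a martingale and $t\mapsto P_tU(z)$ continuous. Thus
$$P_tU-P_sU\le\int_s^t\big(K_1-\tfrac12P_r\Phi(V)\big)dr. \tag{6}$$
In particular,
$$\frac1t\int_0^tP_r\Phi(V)\,dr\le2K_1+\frac{2U}t. \tag{7}$$

**(a)** By (7), the averages $t^{-1}\int_0^tP_r(0,\cdot)\,dr$, $t\ge1$, are tight. By the Feller property, any limit point as $t\to\infty$ is invariant. For any invariant $\mu$, (7) gives
$$\mu(n\wedge\Phi(V))\le\mu\big(n\wedge(2K_1+2U/t)\big).$$
Let $t\to\infty$ and then $n\to\infty$ to get $\mu(\Phi(V))\le2K_1$.

**(b)** The first assertion is a version of the classical existence of small sets [18, Chapters 5–6].

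**Lemma 1.** *If $P=P_{t_0}$ is Feller and regular, every compact set is small at time $3t_0$.*

*Proof.* Let $\pi=P(0,\cdot)$, and write $P(z,dw)=p(z,w)\pi(dw)$ with $p>0$ jointly measurable. For some $k$, the set
$$E=\big\{w:\pi\{p(\cdot,w)\ge1/k\}\ge2/3\big\}$$
has positive $\pi$-measure. For each $z$ there is $j$ with $\pi\{p(z,\cdot)\ge1/j\}\ge2/3$. Hence $\int p(z,w')p(w',w)\pi(dw')\ge1/(3jk)$ for $w\in E$.

So the sets $C_n=\{z:P^2(z,\cdot)\ge n^{-1}\pi|_E\}$ cover the space. They are closed, by the Feller property. Baire's theorem gives $n$ and an open set $O$ with $\emptyset\ne O\cap\operatorname{supp}\pi\subset C_n$. Then
$$P^3(z,\cdot)\ge n^{-1}P(z,O)\,\pi|_E.$$
The function $P(\cdot,O)$ is positive and lower semicontinuous, so it is bounded away from zero on compact sets. ∎

Now assume (B4). Let $B$ be compact, with minorizing measure $\nu$ of mass $\kappa>0$ at time $\tau$. If $\rho$ has total mass zero, both $\rho^+P_\tau$ and $\rho^-P_\tau$ dominate $(\frac12\|\rho\|-|\rho|(B^c))\nu$. Therefore
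$$\|\rho P_\tau\|\le(1-\kappa)\|\rho\|+2\kappa|\rho|(B^c). \tag{8}$$
This remains true for all larger $\tau$.

Take $\rho_t=P_t(z,\cdot)-\mu$. Its norm decreases to a limit $\ell$. By (7), the measures $|\rho_{t_n}|$ are tight along some sequence $t_n\to\infty$. Passing to the limit in (8) gives $\ell\le2\sup_n|\rho_{t_n}|(B^c)$ for every compact $B$. Hence $\ell=0$.

**(c)** We use the argument of Hairer and Mattingly [17]. Here $a_t\le K_1-c_0U(S_t)/4$, so
$$P_tU\le e^{-c_0t/4}U+M,\qquad M=4K_1/c_0.$$
Use (8) with $B=\{U\le16M\}$ and with $\tau$ so large that $e^{-c_0\tau/4}\le\frac12$. For $\rho$ of total mass zero,
$$\|\rho P_\tau\|+\frac\kappa{2M}\|\rho P_\tau\|_U\le\Big(1-\frac\kappa2\Big)\|\rho\|+\frac34\cdot\frac\kappa{2M}\|\rho\|_U.$$
So $P_\tau$ is a strict contraction on such measures, in a norm equivalent to $\|\cdot\|_V$. Iterating, and using $P_tV\le CV$ for $t\le\tau$, proves (c).

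**(d)** Convexity and $\Phi\to\infty$ imply $\Phi(r)\ge c_0r$ on $[1,\infty)$, so (c) applies. Choose $R\ge2$ with $\Phi(R)\ge4K_1$, and put
$$n(t)=\tfrac12P_tU(z),\qquad\varphi(t)=R\vee H^{-1}\big(H(V(z))-t/8\big).$$
Then $n(t)\le P_tV(z)\le4n(t)$ and $n(0)\le\varphi(0)$. Also, $\varphi$ is piecewise $C^1$ with $\varphi'\ge-\Phi(\varphi)/8$. On any interval $[s,t]$ where $n\ge\varphi$, (6) and Jensen's inequality give
$$n(t)-n(s)\le-\frac18\int_s^t\Phi(\varphi(r))\,dr\le\varphi(t)-\varphi(s).$$
By continuity, $n\le\varphi$ for all times. Applying (c) from time $t/2$ gives
$$\|P_t(z,\cdot)-\mu\|_V\le ce^{-\lambda t/2}\big(4\varphi(t/2)+\mu(V)\big),$$
which is the first claim.

If $H(\infty)<\infty$, then $P_{t_*}V\le4R$ for $t_*=8H(\infty)$. Thus $\|\rho P_{t_*}\|_V\le4R\|\rho\|$, and (c) gives the second claim. ∎

## 5. Proof of Part III

### 5.1 One Euler step

Fix $N\ge2$. Choose $\beta>0$ so that $2\beta<1-d_2/p$ and $\nabla_yF$ is $2\beta$-Hölder on $\{|z|\le N+1\}$. By Morrey's inequality, $\sigma$ is $2\beta$-Hölder. Constants may now depend on $N$, but not on the scale $r\in(0,1]$. Define
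$$|(x,y)|_r=\frac{|x|}{r^3}+\frac{|y|}r,\qquad e(z)=z+r^2(F(z),0),$$
$$\Gamma_z=\Big(\nabla_yF(z)\sigma(y)\int_0^{r^2}W_s\,ds,\ \ \sigma(y)W_{r^2}\Big),\qquad Q=\{w:|w|_r<r^\beta/32\}.$$

**Lemma 2.** *If $|z|,|z'|\le N$ and $|z-z'|_r\le r^\beta$, then*
$$\mathbb P\big(S^{z'}_{r^2}\notin e(z')+\Gamma_z+Q\big)\le Cr^\beta, \tag{9}$$
$$\big\|\operatorname{Law}(e(z)+\Gamma_z)-\operatorname{Law}(e(z')+\Gamma_z)\big\|\le Cr^\beta. \tag{10}$$

*Proof.* First let $S$ be the solution from $z$, truncated at radius $N+1$. Apply (2) to $g=|b|1_{[0,r^2]}$ with $q=1/\beta$. Together with Cauchy–Schwarz, this gives
$$\Big\|\int_0^{r^2}|G(S_s)+b(Y_s)|\,ds\Big\|_{L^2(\mathbb P)}\le Cr^{1+2\beta}.$$
Consequently,
$$\sup_{s\le r^2}|X_s-x|\le Cr^2,\qquad\mathbb E\sup_{s\le r^2}|Y_s-y|^2\le Cr^2. \tag{11}$$
Itô's isometry and the Hölder continuity of $\sigma$ then give
$$\mathbb E|Y_s-y-\sigma(y)W_s|\le Cr^{1+2\beta},\qquad s\le r^2.$$
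The truncated $F$ satisfies
$$|F(S_s)-F(z)-\nabla_yF(z)(Y_s-y)|\le C\big(|X_s-x|+|Y_s-y|^{1+2\beta}\big).$$
For $|Y_s-y|\le1$ this follows from the Lipschitz bound in $x$ and Taylor's formula in $y$. Otherwise it follows from boundedness. By (11), the right side has expectation at most $Cr^{1+2\beta}$. Integrating in $s$ and combining the last two displays, we obtain
$$\mathbb E|S^z_{r^2}-e(z)-\Gamma_z|_r\le Cr^{2\beta}.$$

The same holds at $z'$. Since $|z-z'|\le r$, Hölder continuity also gives $\mathbb E|\Gamma_z-\Gamma_{z'}|_r\le Cr^{2\beta}$. Markov's inequality now proves (9) for the truncated solution. By (11), truncation changes the solution on $[0,r^2]$ with probability at most $Cr^2$. So (9) holds for the true solution.

For (10), divide the two components by $r^3$ and $r$. The rescaled $\Gamma_z$ has the law of
$$\Big(\nabla_yF(z)\sigma(y)\int_0^1W_s\,ds,\ \ \sigma(y)W_1\Big).$$
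The pair $(\int_0^1W_sds,W_1)$ is a nondegenerate Gaussian vector, and both matrices are surjective. So the covariance is positive definite, uniformly for $|z|\le N$ by continuity. The left side of (10) is therefore at most
$$C|e(z)-e(z')|_r\le C\big(|z-z'|_r+r^{-1}|F(z)-F(z')|\big)\le Cr^\beta.\qquad∎$$

### 5.2 A geometric series

**Proposition 3.** *For every $t>0$, the map $z\mapsto P_t(z,\cdot)$ is locally Hölder in total variation.*

*Proof.* Call $z,z'$ *$r$-close* if $|z|,|z'|\le N-\sqrt r$ and $|z-z'|_r\le r^\beta$. Put $t_r=4r^2/3$, so that $t_r=r^2+t_{r/2}$. Fix a Lipschitz function $f$ with $0\le f\le1$, and let
$$\omega(r)=\sup\big\{P_{t_r}f(z)-P_{t_r}f(z'):\ z,z'\text{ are }r\text{-close}\big\}.$$
By (11), $\omega(r)\to0$ as $r\to0$. We claim that
$$\omega(r)\le\omega(r/2)+Cr^\beta, \tag{12}$$
with $C$ independent of $f$.

Let $\phi=P_{t_{r/2}}f$. Define $\phi^+(w)=\sup_{w+Q}\phi$ and $\phi^-(w)=\inf_{w+Q}\phi$. These functions take values in $[0,1]$, and they are semicontinuous because $Q$ is open. Take $r$-close $z,z'$ and put $Z=e(z)+\Gamma_z$. By (9), used at $z$ and at $z'$, and then by (10),
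$$P_{t_r}f(z)=\mathbb E\phi(S^z_{r^2})\le\mathbb E\phi^+(Z)+Cr^\beta,$$
$$P_{t_r}f(z')\ge\mathbb E\phi^-(e(z')+\Gamma_z)-Cr^\beta\ge\mathbb E\phi^-(Z)-Cr^\beta.$$

Any two points $w,w'\in Z+Q$ satisfy
$$|w-w'|_{r/2}\le8|w-w'|_r\le r^\beta/2\le(r/2)^\beta.$$
They lie within distance $|Z-z|+r$ of $z$, and this distance has expectation at most $Cr$. By Markov's inequality, it exceeds $\sqrt r-\sqrt{r/2}$ with probability at most $C\sqrt r\le Cr^\beta$. Outside that event, all pairs in $Z+Q$ are $r/2$-close, so $\phi^+(Z)-\phi^-(Z)\le\omega(r/2)$. This proves (12).

Summing (12) over $r,r/2,r/4,\dots$ gives $\omega(r)\le Cr^\beta$. Taking the supremum over $f$ and using that $P_s$ contracts total variation, we get
$$\|P_t(z,\cdot)-P_t(z',\cdot)\|\le Cr^\beta\qquad\text{for $r$-close $z,z'$ and }t\ge t_r.$$
For distinct, sufficiently near points of $\{|z|\le N-1\}$, take $r=(2|z-z'|)^{1/(3+\beta)}$. Since $N$ is arbitrary, the proposition follows. ∎

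### 5.3 Irreducibility

The next lemma is the usual control argument of Stroock and Varadhan.

**Lemma 4.** *$P_t(z,O)>0$ for all $t>0$, all $z$ and all nonempty open sets $O$.*

*Proof.* Fix $z^*=(x^*,y^*)\in O$. Choose a cubic curve $\chi$ with
$$\chi_0=x,\qquad\dot\chi_0=F(z),\qquad\chi_t=x^*,\qquad\dot\chi_t=F(z^*).$$
By (H) and Hadamard's global inverse function theorem, each $F(x',\cdot)$ is a bijection whose inverse is Lipschitz, uniformly in $x'$. Define $\gamma_s$ by $F(\chi_s,\gamma_s)=\dot\chi_s$. It is continuous, because $|\gamma_{s'}-\gamma_s|\le C|\dot\chi_{s'}-F(\chi_{s'},\gamma_s)|$. The curve $(\chi,\gamma)$ joins $z$ to $z^*$. Truncate at a radius whose open ball contains this curve.

Given $h>0$, choose a $C^1$ curve $\psi$ with $\psi_0=\Theta(y)$ and $|\psi-\Theta(\gamma)|\le h$. Put $\Delta=\Theta(Y)-\psi$ and $\tau=\inf\{s:|\Delta_s|\ge h\}$. By (3), $\Delta$ has bounded drift and bounded, uniformly elliptic diffusion. For any $k>0$, Girsanov's theorem gives $\mathbb Q\sim\mathbb P$ under which its drift is $-k\Delta$ up to time $t\wedge\tau$. Itô's formula for $|\Delta|^4$ yields
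$$h^4\,\mathbb Q(\tau\le t)\le\mathbb E_{\mathbb Q}\int_0^{t\wedge\tau}\big(C|\Delta_s|^2-4k|\Delta_s|^4\big)ds\le\frac{C^2t}{16k},$$
with $C$ independent of $k$. For large $k$ we get $\mathbb Q(\tau>t)>0$, and hence $\mathbb P(\tau>t)>0$.

On this event, $|Y-\gamma|\le4h$ on $[0,t]$, and Gronwall's lemma gives $|X-\chi|\le Ch$. For small $h$, the path stays inside the truncation ball and ends in $O$. ∎

### 5.4 Conclusion

We finish with Khasminskii's classical observation. Suppose $P_t(z,A)>0$ for one $z$. The function $P_{t/2}1_A$ is not identically zero, and it is continuous by Proposition 3. It is therefore positive on a nonempty open set. Lemma 4 gives $P_t(z',A)>0$ for every $z'$.

Thus $P_t$ is regular for every $t>0$. Lemma 1 with $t_0=t/3$ shows that every compact set is small at time $t$. This proves Part III. ∎
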